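\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Capp}{\operatorname{Cap}_p}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[A short proof of symmetry for singular solutions]{A short proof of monotonicity and symmetry for singular solutions of $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the symmetry theorem of Esposito, Montoro and Sciunzi for singular solutions of $-\Delta_pu=f(u)$. The moving planes are allowed to tilt, and Hopf's lemma then prevents a solution from touching its reflection at a critical point. No weighted Sobolev inequality and no regularity theory at critical points is needed. The proof covers every $p>1$, requires no growth condition on $f$, and gives strict monotonicity.
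\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded smooth domain, let $\Gamma\subset\Omega$ be compact and let $p>1$. This note concerns the problem
\begin{equation}\tag{$\mathcal P_\Gamma$}\label{problem}
\begin{cases}
-\Delta_p u=f(u) & \text{in }\Omega\setminus\Gamma,\\
u>0 & \text{in }\Omega\setminus\Gamma,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
Nothing is assumed about the behaviour of $u$ near $\Gamma$.

\begin{defn}
A solution of \eqref{problem} is a function $u\in C^1(\overline\Omega\setminus\Gamma)$, positive in $\Omega\setminus\Gamma$ and zero on $\partial\Omega$, such that
\[
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\int_\Omega f(u)\varphi\,dx
\qquad\text{for all }\varphi\in C^1_c(\Omega\setminus\Gamma).
\]
\end{defn}

Symmetry for such problems is proved by the moving plane method \cite{A,serrin,GNN,BN}. For $\Gamma=\emptyset$ the method was extended to the $p$-Laplacian in \cite{D,DP,DS1}, and for $p=2$ singular sets of zero capacity were treated in \cite{S,EFS}. Esposito, Montoro and Sciunzi \cite{EMS} combined the two settings. They use the second derivative estimates of \cite{DS1} to control the set $\{\nabla u=0\}$, and weighted Sobolev or Poincar\'e inequalities to move the planes. For $p<2$ they also need pointwise bounds near $\Gamma$, which require a growth condition on $f$.

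Biagi, Esposito, Montoro and Vecchi \cite{BEMV} simplified the last step and removed the growth condition when $p>\frac{2n+2}{n+2}$. In that range a strong comparison principle is available across critical points, see \cite{DS2}. Le \cite{Le} has recently extended the principle of \cite{DS2} to $p>\frac32$, and lists the remaining range as open. The scheme of \cite{EMS} is adapted to the whole space in \cite{EMSV}.

We prove the following statement without any of these tools.

\begin{thm}\label{main}
Let $p>1$, and let $\Omega$ be convex in the $x_1$-direction and symmetric about $\{x_1=0\}$. Let $f$ be locally Lipschitz on $[0,\infty)$ and positive on $(0,\infty)$. Assume that
\[
\Gamma\subset\Omega\cap\{x_1=0\}\qquad\text{and}\qquad\Capp(\Gamma)=0.
\]
Then every solution of \eqref{problem} is even in $x_1$ and strictly increasing in $x_1$ in $\Omega\cap\{x_1<0\}$.
\end{thm}

This contains both main theorems of \cite{EMS}. For $p>2$ the hypotheses are the same. For $1<p<2$ it is assumed there that $f$ has subcritical power growth, and that $\Gamma$ is a point if $n=2$, or lies in a compact $C^2$ submanifold of dimension at most $n/2$ if $n\ge3$. In either case the $\varepsilon$-neighbourhood of $\Gamma$ has volume $O(\varepsilon^2)$. The obvious cut-off functions then have $p$-energy $O(\varepsilon^{2-p})$, so $\Capp(\Gamma)=0$.

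The main difficulty is to exclude that $u$ touches its reflection at a critical point. Suppose that the reflection inequality holds for all planes in a \emph{ball} of the $n$-dimensional space of hyperplanes, and that contact occurs at $x$ for a plane on the boundary of this ball. The mirror images of $x$ in the planes of the ball fill a smooth region where $u\ge u(x)$. By Hopf's lemma, the gradient cannot vanish at the contact point.

The idea of moving planes in nearby directions, and of using Hopf's lemma against local symmetry, is due to Damascelli and Pacella \cite{DP}; see also \cite{AL} for the underlying geometry. What appears to be new is the selection of the plane by a touching ball, which carries Hopf's proof of the strong maximum principle over to the space of hyperplanes. The test function in Lemma \ref{energy} is taken from \cite{EMS}, and comparison on sets of small measure follows \cite{BN,D}.

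Section \ref{tech} contains the weak comparison argument. In Section \ref{proof} we tilt the planes and prove Theorem \ref{main}.

\section{Some technical results}\label{tech}

{\bf Notation.} The hypotheses of Theorem \ref{main} are in force from now on, and $u$ is a solution. We set $u=0$ outside $\overline\Omega$ and $u=+\infty$ on $\Gamma$. Thus $u$ is continuous on $\R^n\setminus\Gamma$.

Write $x=(x_1,x')$. For $h=(t,\tau)\in\R\times\R^{n-1}$ let
\[
\Sigma_h=\{x_1<t+\tau\cdot x'\},\qquad T_h=\partial\Sigma_h,\qquad u_h=u\circ R_h,
\]
where
\begin{equation}\label{refl}
R_hx=x+2\,\frac{t+\tau\cdot x'-x_1}{1+|\tau|^2}\,(1,-\tau)
\end{equation}
is the reflection in $T_h$. When $\tau=0$ we write $t$ in place of $h$, and we put $\Omega_t=\Omega\cap\Sigma_t$. Note that $R_t(\Omega_t)\subset\Omega$ for $t\le0$. A \emph{contact point} is a point where $u=u_h$.

Fix a large ball $B_0\supset\overline\Omega$. The condition $\Capp(\Gamma)=0$ means that there are $\varphi_k\in C_c^\infty(B_0)$ with $\varphi_k\ge1$ on $\Gamma$ and $\|\nabla\varphi_k\|_p\to0$. (For $p<n$ this is equivalent to the definition in \cite{EMS}, where $B_0=\R^n$. For $p\ge n$ a bounded $B_0$ must be used.) Along a subsequence, the Lipschitz functions $\psi_k=\min\{1,(1-2\varphi_k)^+\}$ satisfy
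\begin{equation}\label{cutoff}
0\le\psi_k\le1,\quad \psi_k=0\text{ near }\Gamma,\quad \psi_k\to1\text{ a.e.},\quad\|\nabla\psi_k\|_p\to0.
\end{equation}
Moreover $\Gamma$ has empty interior in $\{x_1=0\}$, because $\int|\partial_1\varphi_k|\ge\mathcal H^{n-1}(\Gamma)$.

With $A(\xi)=|\xi|^{p-2}\xi$ we have the elementary inequality (see \cite{D})
\begin{equation}\label{mono}
(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge c_p(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,
\end{equation}
whose right-hand side is read as $0$ when $\xi=\eta=0$. Besides this and the Sobolev inequality in $W^{1,1}_0$, we use only two classical facts.

{\bf (H)} \emph{Let $B\subset\Omega$ be an open ball with $\overline B\cap\Gamma=\emptyset$, and let $y\in\partial B$. If $u\ge u(y)$ in $B$, then $\nabla u(y)\ne0$. In particular, $\nabla u\neq0$ on $\partial\Omega$.}

This is Hopf's lemma \cite[Theorem 5]{V} for the $p$-superharmonic function $u-u(y)$, which is not constant in $B$ since $f(u)>0$.

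{\bf (T)} \emph{Let $v_1,v_2$ be positive $C^1$ solutions of $-\Delta_pv=f(v)$ near $x$, with $v_1(x)=v_2(x)$ and $\nabla v_1(x)=\nabla v_2(x)\ne0$. If $v_1\le v_2$ in a half-ball centred at $x$, then $v_1=v_2$ in a smaller concentric half-ball. In particular, two ordered solutions that touch at an interior point where one of them has nonzero gradient coincide near that point.}

Indeed, the equation is uniformly elliptic near $x$. So $v_1,v_2$ are $C^2$ there, and their difference solves a linear uniformly elliptic equation with bounded coefficients. The strong maximum principle and the boundary point lemma \cite[\S3.2]{GT} give (T).

The first lemma deals with the singular set.

\begin{lem}\label{energy}
Let $D$ be a bounded open set and $E$ an isometric copy of $\Gamma$. Let $U\in C^1(\overline D)$ and $0\le v\in C^1(\overline D\setminus E)$ satisfy
\[
-\Delta_pU=g\ \text{ in }D,\qquad-\Delta_pv=f(v)\ \text{ in }D\setminus E,\qquad U\le v\ \text{ on }\partial D\setminus E,
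\]
with $g$ bounded. Then $w=(U-v)^+$ belongs to $W^{1,p}_0(D)$, and the nonnegative function $\mathcal E=(A(\nabla U)-A(\nabla v))\cdot\nabla w$ satisfies
\begin{equation}\label{en}
\int_D\mathcal E\le\int_D(g-f(v))\,w.
\end{equation}
\end{lem}

\begin{proof}
On $\{w>0\}$ the functions $v$, $w$, $f(v)$ and $\nabla U$ are bounded, and Young's inequality gives $\mathcal E\ge\frac12|\nabla v|^p-C$. Hence
\begin{equation}\label{young}
|\nabla w|^p+|A(\nabla U)-A(\nabla v)|^{\frac p{p-1}}\le C(1+\mathcal E)\qquad\text{on }\{w>0\}.
\end{equation}
Take $\psi_k$ as in \eqref{cutoff}, with $E$ in place of $\Gamma$. The function $\psi_k^pw$ has bounded gradient and vanishes on $\partial D$ and near $E$, so we may test both equations with it. Subtracting, and using H\"older's inequality and \eqref{young}, we find that $X_k=\int_D\psi_k^p\mathcal E<\infty$ satisfies
\[
X_k\le\int_D(g-f(v))\,w\,\psi_k^p+C\|\nabla\psi_k\|_p\,(1+X_k)^{\frac{p-1}p}.
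\]
So $X_k$ is bounded, the last term tends to zero, and Fatou's lemma gives \eqref{en}. Then $\nabla w\in L^p(D)$ by \eqref{young}, and $w$ is the limit in $W^{1,p}$ of $\psi_kw\in W^{1,p}_0(D)$.
\end{proof}

As a first application, fix an open set $D$ with $\Gamma\subset D\Subset\Omega$ and let $m=\min_{\partial D}u>0$. With $U=m$ and $v=u$, \eqref{en} gives $\int_Df(u)(m-u)^+\le0$. Thus $u\ge m$ in $D$. Consequently, for $0\le\delta<m$, the set
\[
G_\delta=\{u>\delta\}
\]
is open and contains $\Gamma$, and $u=\delta$ on $\partial G_\delta$. Note that $G_0=\Omega$, and $\overline{G_\delta}\subset\Omega$ for $\delta>0$.

The second lemma says that a strict inequality allows the plane to move.

\begin{lem}\label{weak}
Let $\mu<0$ and $G=G_\delta$ with $0\le\delta<m$. Let $\mathcal U\subset\R\times\R^{n-1}$ be such that
\[
G\cap\Sigma_h\subset\Omega_\mu\quad\text{and}\quad R_h(G\cap\Sigma_h)\subset G\qquad\text{for all }h\in\mathcal U.
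\]
If $h_0\in\mathcal U$ and $u<u_{h_0}$ in $G\cap\Sigma_{h_0}$, then $u\le u_h$ in $G\cap\Sigma_h$ for all $h\in\mathcal U$ close to $h_0$.
\end{lem}

\begin{proof}
Put $D=G\cap\Sigma_h$, let $w=(u-u_h)^+$ in $D$, and let $S_h=\{x\in D:w(x)>0\}$. By continuity, each point outside the null set $T_{h_0}\cup R_{h_0}(\Gamma)$ lies outside $S_h$ when $h$ is close to $h_0$. Hence $|S_h|\to0$ as $h\to h_0$. It therefore suffices to prove
\begin{equation}\label{goal}
\int w^2\le C|S_h|^{1/n}\int w^2.
\end{equation}
Here and below, integrals are over $D$ and constants do not depend on $h$.

Let $M$ bound $u$ and $|\nabla u|$ on $\overline{\Omega_\mu}$. At a point of $\partial D$, either $u=u_h$ (on $T_h$) or $u=\delta\le u_h$ (on $\partial G$). So Lemma \ref{energy} applies with $U=u$ and $v=u_h$. Since $f$ is Lipschitz on $[0,M]$, \eqref{mono} and \eqref{en} give
\begin{equation}\label{basic}
\int(|\nabla u|+|\nabla u_h|)^{p-2}|\nabla w|^2\le C\int w^2.
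\end{equation}
Also, by the H\"older and Sobolev inequalities,
\begin{equation}\label{sob}
\int|z|\le C|S_h|^{1/n}\int|\nabla z|\qquad\text{if }z\in W^{1,1}_0(D)\text{ vanishes outside }S_h.
\end{equation}

{\bf Case 1: $1<p\le2$.} On $S_h$ we have $|\nabla u|+|\nabla u_h|\le(2M+1)\max\{1,|\nabla w|\}$. The integrand on the left of \eqref{basic} is therefore at least $c\min\{|\nabla w|^2,|\nabla w|\}$. Since $w\le M$,
\[
w|\nabla w|\le w^2+(1+M)\min\{|\nabla w|^2,|\nabla w|\}.
\]
Thus $\int w|\nabla w|\le C\int w^2$, and \eqref{sob} with $z=w^2$ gives \eqref{goal}.

{\bf Case 2: $p>2$.} Now \eqref{basic} gives $\int|\nabla u|^{p-2}|\nabla w|^2\le C\int w^2$. By (H), the continuous function $f(u)+|\nabla u|^p$ has a positive lower bound $c$ on $\overline{\Omega_\mu}$. Testing the equation for $u$ with $w^2$ and using the Cauchy--Schwarz inequality, we get
\begin{align*}
c\int w^2&\le\int f(u)w^2+\int|\nabla u|^pw^2\\
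&\le2\int|\nabla u|^{p-1}w|\nabla w|+\int|\nabla u|^pw^2
\le C\Big(\int|\nabla u|^pw^2\Big)^{\frac12}\Big(\int w^2\Big)^{\frac12}.
\end{align*}
Hence $\int w^2\le C_0\int|\nabla u|^pw^2$. Fix a smooth $\zeta\ge0$ that vanishes near the compact set $\overline{\Omega_\mu}\cap\{\nabla u=0\}$ and satisfies $C_0|\nabla u|^p\le\frac12+\zeta$ on $\overline{\Omega_\mu}$. Then $|\nabla u|$ is bounded away from zero on $\overline{\Omega_\mu}\cap\operatorname{supp}\zeta$, and \eqref{sob} with $z=\zeta w^2$ gives
\[
\frac12\int w^2\le\int\zeta w^2\le C|S_h|^{1/n}\int\big(w^2+|\nabla u|^{p-2}|\nabla w|^2\big)\le C|S_h|^{1/n}\int w^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

In the next two lemmas we fix $\lambda<0$ and assume that
\begin{equation}\label{hyp}
u\le u_t\ \text{ in }\Omega_t\qquad\text{for all }t\le\lambda.
\end{equation}
In particular, $u$ is nondecreasing in $x_1$ on $\{x_1\le\lambda\}$. Put $\mu=\lambda/2$. By (H) and compactness we can fix $\delta\in(0,m)$ such that
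\begin{equation}\label{layer}
\nabla u\ne0\quad\text{on }\overline{\Omega_\mu}\setminus G,\qquad\text{where }G=G_\delta.
\end{equation}
We work in $G$ because $\partial\Omega$ may contain segments parallel to the $x_1$-axis, which leave no room to tilt the planes.

\begin{lem}\label{room}
Assume \eqref{hyp}.
\begin{itemize}
\item[(i)] For every $t\le\lambda$ we have $u<u_t$ in $\Omega_t\setminus G$.
\item[(ii)] There is $\varepsilon>0$ such that, for all $h$ in $\mathcal U=\{(t,\tau):t<\lambda+\varepsilon,\ |\tau|<\varepsilon\}$,
\[
G\cap\Sigma_h\subset\Omega_\mu\qquad\text{and}\qquad R_h(\overline G\cap\Sigma_h)\subset G.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that $x\in\Omega_t\setminus G$ is a contact point. Let $y$ be the first point of $\partial\Omega$ reached from $x$ in the direction $-e_1$. On the segment $(y,x]$ we have $u\le\delta$ by monotonicity, and so $\nabla u\ne0$. The contact points form an open subset of $(y,x]$ by (T). They also form a closed subset of $[y,x]$, since their mirror images lie in the closed set $\R^n\setminus G$, where $u$ is continuous. Hence $u(R_ty)=u(y)=0$. This is impossible, because $y_1<t<0$ implies $R_ty\in\Omega$.

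(ii) The first inclusion is clear for small $\varepsilon$. If the second fails for every $\varepsilon$, there are $h_k\to(t,0)$ with $t\le\lambda$, and points $x^k\in\overline G\cap\Sigma_{h_k}$ converging to some $x\in\overline G$, such that
\begin{equation}\label{seq}
u(R_{h_k}x^k)\le\delta\le u(x^k).
\end{equation}
Then $x_1\le t$ and $u_t(x)\le\delta\le u(x)$, so $u_t(x)=u(x)=\delta$ by \eqref{hyp}. By (i) we must have $x_1=t$.

Now $R_{h_k}x^k\to x$, and by \eqref{refl} the direction of $R_{h_k}x^k-x^k$ tends to $e_1$. So \eqref{seq} and the mean value theorem give $\partial_1u(x)\le0$, whence $\partial_1u(x)=0$ by monotonicity. Thus $\nabla u_t(x)=\nabla u(x)$, and this vector is nonzero by \eqref{layer}. By (T), the points $x-se_1$ are contact points for small $s>0$. They lie in $\Omega_t\setminus G$, which contradicts (i).
\end{proof}

The following lemma is the heart of the proof.

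\begin{lem}\label{strong}
If \eqref{hyp} holds, then $u<u_\lambda$ in $\Omega_\lambda$.
\end{lem}

\begin{proof}
With $\mathcal U$ as in Lemma \ref{room}, let
\[
\mathcal K=\{h\in\mathcal U:\ u\le u_h\text{ in }G\cap\Sigma_h\}.
\]
This set is relatively closed in $\mathcal U$, since $u$ is continuous off $\Gamma$ and infinite on $\Gamma$.

\emph{Step 1: if $h\in\mathcal U$ lies on the boundary of an open ball $\mathcal B\subset\mathcal K$, then $u<u_h$ in $G\cap\Sigma_h$.}

We know that $h\in\mathcal K$. Let $x\in G\cap\Sigma_h$ be a contact point and let $y=R_hx$. Since $u(y)=u(x)$ is finite, $y\in G\setminus\Gamma$. The map $\Phi(h')=R_{h'}x$ is a smooth diffeomorphism from $\{h':x\in\Sigma_{h'}\}$ onto $\{z:z_1>x_1\}$; its inverse sends $z$ to the perpendicular bisector of $[x,z]$. For $h'\in\mathcal B$ close to $h$, the definition of $\mathcal K$ gives
\[
u(\Phi(h'))\ge u(x)=u(y).
\]
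These points $\Phi(h')$ fill an open set whose boundary passes through $y$ and is smooth near $y$. It contains a small ball with $y$ on its boundary, so $\nabla u(y)\ne0$ by (H). Hence $\nabla u_h(x)\ne0$, and $u=u_h$ near $x$ by (T).

Thus the set of contact points in $G\cap\Sigma_h$ is open. Suppose that it is not empty. Since $\Gamma$ has empty interior in $\{x_1=0\}$, there is a contact point $x\in G\cap\Sigma_h$ such that the line $\ell$ through $x$ orthogonal to $T_h$ misses $\Gamma$. As $R_h(\ell)=\ell$, both $u$ and $u_h$ are continuous on $\ell$. Follow $\ell$ from $x$, away from $T_h$, up to the first point $z\in\partial G$. By connectedness $u=u_h$ on $[x,z]$, so $u(R_hz)=u(z)=\delta$. But $R_hz\in G$ by Lemma \ref{room}(ii), a contradiction.

\emph{Step 2: $\mathcal K=\mathcal U$.}

The interior $\mathcal O$ of $\mathcal K$ is not empty, because $G\cap\Sigma_h=\emptyset$ when $t$ is very negative. Suppose that $\mathcal O\ne\mathcal U$. Since $\mathcal U$ is connected, some point of $\mathcal O$ is closer to $\mathcal U\setminus\mathcal O$ than to $\partial\mathcal U$. The largest open ball in $\mathcal O$ centred at this point has a boundary point $h\in\mathcal U\setminus\mathcal O$. Step 1 and Lemma \ref{weak} give $h\in\mathcal O$, a contradiction.

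By Step 2, Step 1 applies to every $h\in\mathcal U$. Taking $h=(\lambda,0)$ we get $u<u_\lambda$ in $G\cap\Omega_\lambda$. Lemma \ref{room}(i) covers the rest of $\Omega_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{hyp} holds trivially when $\Omega_\lambda$ is empty. Let $\lambda_0$ be the supremum of those $\lambda<0$ for which it holds. By continuity it holds for $\lambda_0$ as well.

If $\lambda_0<0$, Lemma \ref{strong} gives $u<u_{\lambda_0}$ in $\Omega_{\lambda_0}$. Lemma \ref{weak}, with $\delta=0$, $\mu=\lambda_0/2$ and $\mathcal U=\{(t,0):t\le\mu\}$, then extends \eqref{hyp} beyond $\lambda_0$, a contradiction. Hence $\lambda_0=0$, and
\[
u(x_1,x')\le u(-x_1,x')\qquad\text{in }\Omega\cap\{x_1<0\}.
\]
The function $u(-x_1,x')$ also solves \eqref{problem}, so the opposite inequality holds too, and $u$ is even in $x_1$.

Finally, let $(r,x')$ and $(s,x')$ be points of $\Omega$ with $r<s<0$. Lemma \ref{strong} with $\lambda=(r+s)/2$ gives $u(r,x')<u(s,x')$.
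\end{proof}

\end{document}
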